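\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbr{{\mathbb R}}
\def\bbe{{\mathbb E}}
\def\call{{\mathcal L}}
\def\bfy{{\bf y}}
\def\gt{{\mathfrak t}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Einstein--Maxwell metrics on products]{Existence of Conformally K\"ahler, Einstein--Maxwell Metrics on Products of Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the existence of conformally K\"ahler, Einstein--Maxwell metrics on Fano manifolds. We prove that if $X$ is any toric Fano manifold of dimension $n$ and $Y$ is any K\"ahler--Einstein Fano manifold of dimension at least $50n$, then the anticanonical class of $X\times Y$ contains a K\"ahler metric conformal to an Einstein--Maxwell metric. For Killing potentials coming from $X$, the weighted Futaki invariant is the only obstruction, and it can always be made to vanish. This gives Fano manifolds whose anticanonical class contains such a metric but no extremal K\"ahler metric. In an appendix we prove the same existence result, without an explicit bound on $\dim Y$, for every Fano manifold $X$ that carries a K\"ahler--Ricci soliton.
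\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A Hermitian metric which is conformal to a K\"ahler metric is called {\it conformally K\"ahler, Einstein--Maxwell} (cKEM) if its Ricci tensor is $J$-invariant and its scalar curvature is constant. In real dimension four these metrics solve the Riemannian Einstein--Maxwell equations \cite{LeB15}, and they include the Einstein metrics of Page and of Chen, LeBrun and Weber \cite{CLW08}. Apostolov and Maschler \cite{ApMa19} introduced the notion in all dimensions, together with a Futaki invariant and a toric stability condition. They raised the problem of deciding which K\"ahler classes contain a metric conformal to a cKEM metric.

The conformal factor is $f^{-2}$, where $f$ is a positive Killing potential, and $f$ is itself an unknown. Futaki and Ono \cite{FuOn18} showed that the potentials with vanishing Futaki invariant are the critical points of a finite dimensional functional. The same happens for K\"ahler--Ricci solitons and for Sasaki--Einstein metrics, and in those two theories the critical point always gives a solution on a toric Fano manifold \cite{WaZh04,FOW09}. It is natural to ask whether this is also true for cKEM metrics. The difficulty is that the cKEM equation has order four. The closest fourth order equation, that of Calabi's extremal metrics, can fail to have a solution in the anticanonical class of a toric Fano manifold \cite{HSY24}.

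In complex dimension greater than two, the existence results for non-K\"ahler cKEM metrics that we know of come from explicit ans\"atze or from small deformations \cite{FuOn18,ApMaTF22,Lah19}. The most general one is \cite[Corollary A.4]{BHLT23}. It covers every admissible class on an admissible projective bundle over a local product of nonnegative constant scalar curvature K\"ahler (CSCK) metrics, where the equation becomes an ordinary differential equation.

Our main result solves the existence problem for all toric Fano manifolds, once they are multiplied by a K\"ahler--Einstein factor whose dimension is an explicit multiple of their own.

\begin{theorem}[see Theorem \ref{main}]\label{intro}
Let $X$ be a toric Fano manifold of complex dimension $n$, and let $Y$ be a K\"ahler--Einstein Fano manifold of complex dimension $k\geq 50n$. Then $2\pi c_1(X\times Y)$ contains a K\"ahler metric which is conformal to a cKEM metric of positive scalar curvature. If $X$ is not K\"ahler--Einstein, this cKEM metric is not K\"ahler.
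\end{theorem}

We also obtain the following.

\begin{itemize}
\item {\bf Example} \ref{noextremal}: {\it toric Fano manifolds whose anticanonical class contains a metric conformal to a cKEM metric, but no extremal K\"ahler metric.}
\item {\bf Theorem} \ref{soliton}: {\it the conclusion of Theorem \ref{intro}, for all sufficiently large $k$, when $X$ is any Fano manifold with a K\"ahler--Ricci soliton.}
\end{itemize}

\begin{remark}
We do not settle the question for $X$ itself, that is, for $k=0$; see \S\ref{limits}. Taking a product with a large projective space has been used to construct Calabi--Yau cones from K\"ahler--Ricci solitons \cite{ALL24}, and scalar-flat cones from extremal metrics \cite{ALP26}. Those results rest on openness arguments and give no explicit value of $k$. Theorem \ref{soliton} is proved in the same spirit. The proof of Theorem \ref{intro} is not perturbative, and its bound does not depend on the polytope of $X$.
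\end{remark}

We choose $f$ by minimizing the weighted Einstein--Hilbert functional. Properness of this functional was used to remove the Futaki obstruction in \cite{BHL18} for Sasaki metrics and in \cite[Appendix A]{BHLT23} for admissible manifolds. The new step is to prove that every critical point is uniformly stable. For this we cut the polytope along the level sets of $f$ and compare each slice with a single one, using the solution of the K\"ahler--Einstein equation on that slice. This reduces stability to an inequality in one variable. We then pass from stability to existence on an auxiliary Sasaki manifold.

\section{Einstein--Maxwell geometry}

\subsection{Brief review on cKEM metrics}
Let $g$ be a K\"ahler metric and $f$ a positive Killing potential. For $p\in\bbr$ put
\begin{equation}\label{weighted}
Scal_{f,p}(g)=f^2Scal(g)-2(p-1)f\Delta_gf-p(p-1)|df|_g^2,
\end{equation}
where $\Delta_g$ is the nonnegative Laplacian. In complex dimension $m$ the metric $f^{-2}g$ has $J$-invariant Ricci tensor and scalar curvature $Scal_{f,2m}(g)$. So it is cKEM exactly when $Scal_{f,2m}(g)$ is constant \cite{ApMa19}.

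Throughout the paper $X$ is a Fano manifold of dimension $n$, and $(Y,g_Y)$ is a compact K\"ahler manifold of dimension $k\geq1$ and constant scalar curvature $2k$. A K\"ahler--Einstein metric in $2\pi c_1(Y)$ is an example. We write
$$m=n+k,\qquad q=2m-1.$$
If $f$ is a positive Killing potential for a K\"ahler metric $g$ on $X$, then $f^{-2}(g+g_Y)$ is cKEM with scalar curvature $2c$ if and only if
\begin{equation}\label{ckem}
Scal_{f,2m}(g)+2kf^2=2c.
\end{equation}

\subsection{The toric Fano case}
Let $X$ be toric. The moment polytope of $2\pi c_1(X)$ is
$$P=\{x\in\bbr^n~|~L_j(x)=1+\<\nu_j,x\>\geq0\}.$$
Let $\nu$ be the outer unit normal of $\partial P$ and $dS$ the Euclidean area. Donaldson's boundary measure is then $d\sigma=\<x,\nu\>dS$. Toric K\"ahler metrics in the class are given by symplectic potentials $u$, which are convex and differ from $u_0=\sum_jL_j\log L_j$ by a smooth function on $P$. With $H=(D^2u)^{-1}$, the metric is
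$$g=\tfrac12\sum u_{ij}\,dx_idx_j+2\sum H_{ij}\,d\theta_id\theta_j.$$
We normalize the Killing potential as $f=1+\<a,x\>$. One has $Scal_{f,2m}(g)=-2f^{2m+1}\sum(f^{-q}H_{ij})_{,ij}$, so Equation \eqref{ckem} becomes
\begin{equation}\label{abreu}
-\sum_{i,j}(vH_{ij})_{,ij}=w,\qquad v=f^{-q},\qquad w=(cf^{-2}-k)v.
\end{equation}
The associated Donaldson--Futaki functional is
$$\call(\phi)=\int_{\partial P}\phi\,v\,d\sigma-\int_P\phi\,w\,dx.$$
If $u$ solves \eqref{abreu}, integration by parts gives
\begin{equation}\label{parts}
\call(\phi)=\int_Pv\,{\rm tr}(H\,D^2\phi)\,dx
\end{equation}
whenever $\phi$ is smooth on $P$ or is a symplectic potential. This holds for any smooth right hand side $w$; see \cite{Don02,ApMa19}.

We say that $f$ has {\it vanishing Futaki invariant} if, for some $c$, the functional $\call$ vanishes on affine functions. Testing with $\phi=f$ shows that $c>0$. A convex function $\phi$ is {\it normalized} if $\phi\geq\phi(0)=0$. We say that $f$ is {\it uniformly stable} if it has vanishing Futaki invariant and there is $\lambda>0$ such that
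\begin{equation}\label{uniform}
\call(\phi)\geq\lambda\int_{\partial P}\phi\,d\sigma
\end{equation}
for all normalized convex $\phi\in C^\infty(P)$. By approximation, \eqref{uniform} then holds for normalized symplectic potentials too.

Since $\<x,\nabla f\>=f-1$, the divergence theorem gives
\begin{equation}\label{chi}
\call(\phi)=\int_P\bigl(\<x,\nabla\phi\>-\chi\,\phi\bigr)v\,dx,\qquad \chi=\frac{c}{f^2}-\frac qf+m-1.
\end{equation}

\subsection{The link with Sasaki geometry}\label{sasaki}
Put $N=2m-n-2$. Let $g_B$ be the Fubini--Study metric on $B=\bbc\bbp^N$ in the class $2\pi c_1(\mathcal O(1))$, and let $L=K_X^{-1}\boxtimes\mathcal O(1)$. A symplectic potential $u$ determines a Hermitian metric on $L$ whose curvature is the K\"ahler form of $g+g_B$. Let $S_u\subset L^{-1}$ be its unit circle bundle. The function $f$ determines a holomorphic vector field $\xi$ on $L^{-1}$, independent of $u$, which is a Sasaki--Reeb vector field on every $S_u$. We use two facts from \cite{ApCa21,ACL21}.

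\begin{itemize}
\item The flow of $J\xi$ identifies $S_u$ with $S_{u_0}$. It turns the Sasaki structure of $(S_u,\xi)$ into a deformation of that of $(S_{u_0},\xi)$ by a basic potential. Every Sasaki potential invariant under the torus of $X$ and under $SU(N+1)$ arises in this way.
\item Since $\dim(X\times B)+2=2m$, the transverse scalar curvature of $(S_u,\xi)$ is $f^{-1}Scal_{f,2m}(g+g_B)$.
\end{itemize}

We also use the a priori estimates of Chen and Cheng \cite{ChCh21}, in the form proved for Sasaki manifolds by He.

\begin{theorem}[\cite{He18}]\label{he}
Let $(S,\xi,\eta_0)$ be a compact Sasaki manifold, with volume form $dV_0$. Consider the Sasaki structures $\eta_0+d^c_B\varphi$, with $\sup\varphi=0$ and volume form $dV_\varphi$, whose transverse scalar curvature and whose entropy $\int_S\log(dV_\varphi/dV_0)\,dV_\varphi$ are bounded by a fixed constant. Then their transverse K\"ahler metrics are uniformly equivalent, and the potentials $\varphi$ are bounded in $W^{4,p}$ for every $p<\infty$.
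\end{theorem}

\section{Existence}

\subsection{The main theorem and the Einstein--Hilbert functional}
If $n=1$ then $X=\bbc\bbp^1$, and the product of the K\"ahler--Einstein metrics proves Theorem \ref{intro}. For $n\geq2$ it is a special case of the following.

\begin{theorem}\label{main}
Let $X$ be a toric Fano manifold of dimension $n\geq2$, and let $(Y,g_Y)$ be a compact K\"ahler manifold of dimension $k\geq50n$ and constant scalar curvature $2k$. Then
\begin{enumerate}
\item some positive affine function $f$ on $P$ has vanishing Futaki invariant;
\item for every such $f$ there is a toric K\"ahler metric $g$ in $2\pi c_1(X)$ such that $f^{-2}(g+g_Y)$ is cKEM, with positive scalar curvature.
\end{enumerate}
If $X$ is not K\"ahler--Einstein, then $f$ is not constant.
\end{theorem}

\begin{proof}
On the bounded open set of those $a$ for which $f=1+\<a,x\>$ is positive on $P$, consider the weighted Einstein--Hilbert functional $A/V^{1-1/m}$, where
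$$A=\int_{\partial P}f^{2-2m}d\sigma+k\int_Pf^{2-2m}dx,\qquad V=\int_Pf^{-2m}dx.$$
It is unchanged when $f$ is rescaled. Its derivative in the direction of an affine function $\phi$ is a nonzero multiple of $\call(\phi)$, with $c=A/V$. So for (1) it suffices to show that it tends to infinity as $\epsilon=\min_Pf$ tends to $0$.

Let $x_0$ be a vertex with $f(x_0)=\epsilon$. On $(1-\epsilon)x_0+\epsilon P$ we have $f\leq C\epsilon$, and hence $V\geq C^{-1}\epsilon^{n-2m}$. Integrating along the rays from the origin gives
$$V=\int_{\partial P}\int_0^1\frac{t^{n-1}\,dt}{(1-t+tf)^{2m}}\,d\sigma\leq C+2\int_{\partial P}f^{1-2m}d\sigma\leq C+\frac{2A}{\epsilon}.$$
So for small $\epsilon$ we have $A\geq\epsilon V/4$, and
$$A/V^{1-1/m}\geq\tfrac14\,\epsilon V^{1/m}\geq C^{-1}\epsilon^{\frac nm-1}.$$
This tends to infinity because $n<m$, which proves (1).

Now let $f$ have vanishing Futaki invariant. If $f$ is constant, then \eqref{chi} shows that the barycenter of $P$ is the origin. In that case $X$ is K\"ahler--Einstein by \cite{WaZh04}, and we take for $g$ the K\"ahler--Einstein metric. If $f$ is not constant, it is uniformly stable by Proposition \ref{stable} below. Proposition \ref{exist} then gives a solution of \eqref{abreu}.
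\end{proof}

\subsection{An inequality for the slices}
The next lemma is a Minkowski inequality with a convex weight. Its proof follows Gromov's transport proof of the isoperimetric inequality, with a transport map built from the K\"ahler--Einstein equation. The integration by parts that gives the sign is the one used in \cite{Fat19} to construct Stein kernels.

\begin{lemma}\label{minkowski}
Let $K,K'\subset\bbr^d$ be convex bodies, where $K'$ has its barycenter at the origin and has support function $h_{K'}$. If $\Phi\geq0$ is smooth and convex on $K$, then
$$\int_{\partial K}\Phi\,h_{K'}(\nu)\,dS\geq d\Bigl(\frac{|K'|}{|K|}\Bigr)^{1/d}\int_K\Phi\,dx.$$
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{BeBe13} there is a smooth convex $\psi$ on $\bbr^d$ such that $\det D^2\psi=e^{-\psi}$ and $\nabla\psi$ is a diffeomorphism onto the interior of $K'$. By Brenier's theorem and Caffarelli's regularity theory (see \cite{BeBe13,CEFi19}) there is a smooth convex $\psi_1$ such that $\det D^2\psi_1=\frac{|K|}{|K'|}e^{-\psi}$ and $\nabla\psi_1$ is a diffeomorphism onto the interior of $K$.

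Put $T=\nabla\psi\circ(\nabla\psi_1)^{-1}$. The matrix $DT$ is a product of two positive definite matrices, so its eigenvalues are positive. Its determinant is $|K'|/|K|$. Hence ${\rm div}\,T\geq d(|K'|/|K|)^{1/d}$. Also $T$ takes values in $K'$. Applying the divergence theorem on homothetic copies of $K$ that exhaust its interior, we get
$$\int_{\partial K}\Phi\,h_{K'}(\nu)\,dS\geq\int_K\Phi\,{\rm div}\,T\,dx+\int_K\<T,\nabla\Phi\>\,dx.$$
It remains to see that the last integral is nonnegative. The vector field $W=\nabla\Phi\circ\nabla\psi_1$ on $\bbr^d$ is bounded, and ${\rm div}\,W={\rm tr}(D^2\Phi\,D^2\psi_1)\geq0$. Changing variables and integrating by parts gives
$$\frac{|K'|}{|K|}\int_K\<T,\nabla\Phi\>\,dx=\int_{\bbr^d}\<\nabla\psi,W\>e^{-\psi}=\int_{\bbr^d}({\rm div}\,W)\,e^{-\psi}\geq0.$$
The integration by parts is justified by cut-off functions, since $W$ and $\nabla\psi$ are bounded and $e^{-\psi}$ is integrable.
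\end{proof}

From now on $f$ is not constant and $d=n-1$. Let $P_t=P\cap\{f=t\}$, and let $\varrho(t)$ be the $d$-th root of its $d$-dimensional volume. By the Brunn--Minkowski inequality, $\varrho$ is concave on $f(P)$.

\begin{lemma}\label{slices}
Let $\varrho(t_1)>0$ and let $b$ be the barycenter of $P_{t_1}$. If $\Phi\geq0$ is smooth and convex on $P$ and $v_1\geq0$ is a continuous function of $f$, then
$$\int_{\partial P}\Phi\,v_1\<x-b,\nu\>\,dS\geq\int_P\Phi\,v_1\,\frac{d\,\varrho(t_1)}{\varrho(f)}\,dx.$$
\end{lemma}

\begin{proof}
Let $\nu'$ be the component of $\nu$ parallel to the slices, and let $K'=P_{t_1}-b$. By convexity, $\<x-b,\nu\>\geq\<\tilde x-b,\nu\>$ for $x\in\partial P$ and all $\tilde x\in P$. Letting $\tilde x$ range over $P_{t_1}$ gives $\<x-b,\nu\>\geq h_{K'}(\nu')\geq0$. We discard the facets with $\nu'=0$. On the others $dS=|\nu'|^{-1}dS'\,ds$, where $dS'$ is the area of the boundary of a slice and $s$ is the Euclidean coordinate normal to the slices. Now apply Lemma \ref{minkowski} to each slice and integrate in $s$.
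\end{proof}

\subsection{Uniform stability}

\begin{proposition}\label{stable}
Let $n\geq2$ and $k\geq50n$. Then every non-constant $f$ with vanishing Futaki invariant is uniformly stable.
\end{proposition}

\begin{proof}
The hypothesis gives
\begin{equation}\label{small}
n/q\leq0.01,\qquad q\geq200,\qquad\sqrt n/q\leq0.0071.
\end{equation}
Let $t_1$ be a point where $t^{-q}\varrho(t)^d$ is maximal. On $P$ define
$$z=\frac{t_1}{f},\qquad y=1-z,\qquad r=\frac f{t_1}-1=\frac yz,$$
and put $\kappa=1-1/t_1$ and $\delta=d/(q-d)\leq1/99$. The concave function $\varrho(f)$ of $r$ lies below $\varrho(t_1)(1+r)^{q/d}$ and touches it at $r=0$. So it lies below the tangent line:
\begin{equation}\label{tangent}
\varrho(f)\leq\varrho(t_1)\Bigl(1+\frac{qr}d\Bigr).
\end{equation}
In particular $r\geq-d/q$. It follows that $-\delta\leq y<1$, $0<z\leq1.02$ and $|y|\leq1.02|r|$. Let $\bbe$ denote the mean with respect to $v\,dx$.

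\medskip
\noindent{\it Step 1: the moments of $r$.} We claim that
\begin{equation}\label{moments}
\bbe|r|\leq\frac{2\sqrt n}q,\qquad\bbe r^2\leq\frac{4n}{q^2},\qquad\bbe|r|^3\leq\frac{13n^{3/2}}{q^3}.
\end{equation}
The density of $r$ is proportional to $p_0\,\Xi$, where
$$p_0=(1+r)^{-q}(d+qr)^d,\qquad\Xi=\Bigl(\frac{\varrho}{d+qr}\Bigr)^d,$$
and $\Xi$ is extended by zero. A concave function divided by a positive affine function is quasi-concave. So by \eqref{tangent}, $\Xi$ is nondecreasing for $r<0$ and nonincreasing for $r>0$. Hence $\int(Fp_0)'\,\Xi\,dr\geq0$ for every $C^1$ function $F$ with $rF\geq0$. We have
$$\frac{p_0'}{p_0}=-\frac{q(q-d)\,r}{(1+r)(d+qr)}.$$
Taking $F=(1+r)(d+qr)\,r|r|^{j-2}$ with $j=2,3$, we obtain
$$q(q-n-j)\,\bbe|r|^j\leq(j-1)d\;\bbe|r|^{j-2}+j(q+d)\,\bbe|r|^{j-1}.$$
Put $M_j=\bbe(q|r|/\sqrt n)^j$. By \eqref{small} and $n\geq2$,
$$0.97M_2\leq1+1.43M_1,\qquad0.97M_3\leq2M_1+2.15M_2.$$
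Since $M_1^2\leq M_2$, the first inequality gives $M_2\leq4$ and $M_1\leq2$. The second then gives $M_3\leq13$. This proves \eqref{moments}.

\medskip
\noindent{\it Step 2: the coefficients of $\chi$.} Since $1/f=z/t_1$, the function $\chi$ of \eqref{chi} is a quadratic polynomial $a_0+a_1y+a_2y^2$, with $a_2=c/t_1^2>0$. Comparing coefficients gives
\begin{equation}\label{coeff}
a_0+a_1+a_2=m-1,\qquad q\kappa=1+2a_0+a_1.
\end{equation}
We have $\<x,\nabla r\>=r+\kappa$. So by \eqref{chi}, the equations $\call(1)=\call(r)=0$ read $\bbe\chi=0$ and $\bbe(\chi r)=\bbe r+\kappa$. Using \eqref{coeff} they become
\begin{align*}
a_0&=-a_1\bbe y-a_2\bbe y^2,\\
a_1\bigl(1-q\,\bbe(ry)\bigr)&=qa_2\,\bbe(ry^2)+q(a_0-1)\,\bbe r-1-2a_0.
\end{align*}
Put $\alpha_0=|a_0|$, $\alpha_1=|a_1|/\sqrt n$ and $\alpha_2=a_2/q$. These two equations and the first equation of \eqref{coeff}, combined with \eqref{small} and \eqref{moments}, give
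\begin{align*}
\alpha_0&\leq0.021\alpha_1+0.05\alpha_2,\\
0.95\alpha_1&\leq0.14\alpha_2+2.71+3.42\alpha_0,\\
\alpha_2&\leq0.5+0.005\alpha_0+0.008\alpha_1.
\end{align*}
The first and third inequalities imply $\alpha_0\leq0.026+0.022\alpha_1$ and $\alpha_2\leq0.501+0.009\alpha_1$. The second then gives $\alpha_1\leq3.3$. Therefore
\begin{equation}\label{bounds}
|a_0|\leq0.1,\qquad|a_1|\leq3.3\sqrt n,\qquad a_2\leq0.54q,\qquad|\kappa|\leq0.03.
\end{equation}

\medskip
\noindent{\it Step 3: reduction to one variable.} Put $\zeta=1-y^2$ and $v_1=\zeta v$, so that $0<v_1\leq v$. Let $\mu$ be the probability measure proportional to $v_1dx$. Given a smooth convex function $\phi$ on $P$, define
$$\Phi(x)=\int_P\bigl(\phi(x)-\phi(\tilde x)-\<\nabla\phi(\tilde x),x-\tilde x\>\bigr)\,d\mu(\tilde x).$$
Then $\Phi\geq0$, and $\Phi-\phi$ is affine, so $\call(\Phi)=\call(\phi)$. Moreover
$$\int_P\nabla\Phi\,d\mu=0,\qquad\int_P\<x,\nabla\Phi\>\,d\mu=\int_P\Phi\,d\mu.$$
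The derivative of $v_1$ with respect to $f$ is $-(q\zeta+2yz)v/f$. So for every $e\in\bbr^n$ the divergence theorem gives
\begin{equation}\label{identity}
\int_{\partial P}\Phi\,v_1\<x-e,\nu\>\,dS=\int_P\Bigl[(n+1)\zeta-\Bigl(1-\frac{f(e)}f\Bigr)(q\zeta+2yz)\Bigr]\Phi\,v\,dx.
\end{equation}

We use \eqref{identity} twice. First let $e$ be the barycenter of $P_{t_1}$, so that $1-f(e)/f=y$. By \eqref{tangent},
$$\frac{d\,\varrho(t_1)}{\varrho(f)}\geq\frac{d^2}{d+qr}=d-qy+G,\qquad\text{where }G=\frac{qy^2}{\delta+y}.$$
We compare \eqref{identity} with Lemma \ref{slices}, use $d=n-1$, and drop the nonnegative term $2y^2z$. This gives
\begin{equation}\label{gain}
\int_P\zeta\,(G-2)\,\Phi\,v\,dx\leq0.
\end{equation}
Next let $e=0$, so that $1-f(e)/f=y+\kappa z$. Since $\Phi\geq0$ and $v\geq v_1$, we have
$$\call(\Phi)\geq\int_{\partial P}\Phi\,v_1\,d\sigma+\int_P(k-cf^{-2})\,\Phi\,v\,dx.$$
We substitute \eqref{identity} and add one third of the left hand side of \eqref{gain}. Using $n+1-q(1-1/f)+k-cf^{-2}=1-\chi$, we arrive at
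\begin{equation}\label{lower}
\call(\Phi)\geq\int_P\Lambda\,\Phi\,v\,dx,
\end{equation}
where
\begin{align*}
\Lambda={}&1-a_0-(a_1+2\kappa z^2)\,y-(a_2+n+1-q\kappa z+2z)\,y^2\\
&+qy^3+\tfrac13(1-y^2)(G-2).
\end{align*}

\medskip
\noindent{\it Step 4: $\Lambda\geq1/5$.} Put $G_0=qy^2/(\delta+|y|)\leq G$. By \eqref{small} and \eqref{bounds},
$$\Lambda\geq0.23-4\sqrt n\,|y|+\bigl[-0.6qy^2+qy^3+\tfrac13(1-y^2)G_0\bigr].$$
The bracket equals $G_0$ times
$$\tfrac13(1-y^2)-(0.6-y)(\delta+|y|).$$
For $-\delta\leq y<0$ this factor is larger than $0.3$. For $y\geq0$ it is at least $0.326-0.6y+\frac23y^2\geq0.19$. So the bracket is at least $0.1G_0$.

For $0\leq s\leq1$ we have
$$\frac{y^2}{\delta+|y|}\geq2s|y|-s^2(\delta+|y|)\geq s|y|-s^2\delta.$$
With $s=40\sqrt n/q$ this gives $0.1G_0\geq4\sqrt n\,|y|-160n\delta/q\geq4\sqrt n\,|y|-0.02$. Hence $\Lambda\geq1/5$.

\medskip
\noindent{\it Step 5: conclusion.} By \eqref{lower} we have $\call(\Phi)\geq\frac15\int_P\Phi v\,dx$. By the definition of $\call$ we also have $\call(\Phi)\geq\int_{\partial P}\Phi v\,d\sigma-C\int_P\Phi v\,dx$. Here and below $C$ does not depend on $\phi$. Together these give
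$$\int_{\partial P}\Phi\,d\sigma+\int_P\Phi\,dx\leq C\call(\Phi).$$
If $\phi$ is normalized, then $\phi=\Phi-\Phi(0)-\<\nabla\Phi(0),x\>$. Since $\Phi$ is convex and nonnegative, $\Phi(0)+|\nabla\Phi(0)|\leq C\int_P\Phi\,dx$. This proves \eqref{uniform}.
\end{proof}

\subsection{From stability to metrics}
The weight $v$ is not log-concave. We therefore carry out the a priori estimates on the Sasaki manifold of \S\ref{sasaki}, where the equation prescribes the scalar curvature itself.

\begin{proposition}\label{exist}
If $f$ is uniformly stable, then \eqref{abreu} has a solution.
\end{proposition}

\begin{proof}
Let $w_0$ be the left hand side of \eqref{abreu} for the potential $u_0$. For $t\in[0,1]$ consider the equation
\begin{equation}\label{path}
-\sum_{i,j}(vH_{ij})_{,ij}=w_t:=(1-t)w_0+tw,
\end{equation}
and let $\call_t$ be the corresponding functional. By \eqref{parts}, $\call_0$ is nonnegative on convex functions and vanishes on affine ones. So $\call_t$ vanishes on affine functions and satisfies \eqref{uniform} with constant $t\lambda$.

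The set of $t$ for which \eqref{path} is solvable contains $0$, and it is open. Indeed, in terms of invariant K\"ahler potentials the linearization at a solution is the weighted Lichnerowicz operator. This operator is elliptic and self-adjoint, and its kernel consists of the affine functions of the moment map \cite[Appendix B]{Lah19}. The implicit function theorem solves the nearby equations up to an error of the form $\ell v$ with $\ell$ affine. This error is zero because $\call_t(\ell)=0$.

It remains to prove estimates for $t\geq t_0>0$. Let $u$ be a normalized solution. By \eqref{parts}, $\call_t(u)=n\int_Pv\,dx$, so $\int_{\partial P}u\,d\sigma\leq C$. The total variation of a nonnegative convex function on a segment is at most the sum of its values at the ends. Hence
\begin{equation}\label{l1}
\int_P(u+|\nabla u|)\,dx\leq C.
\end{equation}
We also have $\log\det D^2u_0-\log\det D^2u\leq{\rm tr}(HD^2u_0)-n$. Integrating and applying \eqref{parts} to $u_0$ gives
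\begin{equation}\label{logdet}
-\int_Pv\log\det D^2u\,dx\leq C.
\end{equation}

We now bound the entropy of $(S_u,\xi)$ with respect to $(S_{u_0},\xi)$. Let $\psi(\bfy)$ and $\psi_0(\bfy)$ be the Legendre transforms of $u$ and $u_0$, so that $\bfy=\nabla u(x)$. Over the open orbit of $X$ we have $S_u=\{\tau+\psi(\bfy)=0\}$. Here $\tau$ is the logarithm of the squared norm on the fibers of $L^{-1}$, for the invariant trivialization of $K_X$ and the Fubini--Study norm. Up to a constant change of speed, the flow of $J\xi$ is $(\tau,\bfy)\mapsto(\tau+s,\bfy+sa)$. So the point of $S_u$ over $\bfy$ corresponds to the point of $S_{u_0}$ over $\bfy_0=\bfy+sa$, where $s=s(\bfy)$ is determined by
$$s+\psi_0(\bfy+sa)=\psi(\bfy).$$
The derivative of the left hand side in $s$ is $f(\nabla\psi_0)\geq\min_Pf$. Also $\psi(\bfy)=\<x,\bfy\>-u(x)$ and $|\psi_0(\bfy)|\leq C(1+|\bfy|)$. It follows that
\begin{equation}\label{shift}
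|s|+|\psi_0(\bfy_0)|\leq C(1+u+|\nabla u|).
\end{equation}
Differentiating the equation for $s$ shows that the Jacobian of $\bfy\mapsto\bfy_0$ is $f(\nabla\psi(\bfy))/f(\nabla\psi_0(\bfy_0))$. This is bounded above and below by positive constants.

Apart from the angular variables and the volume form of $B$, the volume form of $(S_u,\xi)$ is a constant multiple of $v\,dx=v\det D^2\psi\,d\bfy$. The class is anticanonical, so $\log\det D^2\psi_0+\psi_0$ is bounded. The logarithm of the ratio of the two volume forms is therefore
$$-\log\det D^2u(x)+\psi_0(\bfy_0)+O(1).$$
By \eqref{l1}, \eqref{logdet} and \eqref{shift}, its integral against $v\,dx$ is bounded above. This is the entropy bound.

By \S\ref{sasaki}, the transverse scalar curvature of $(S_u,\xi)$ is $2f^{2m}w_t+Scal(g_B)f$, which is uniformly bounded. So Theorem \ref{he} applies. The scalar curvature is a smooth function of $t$ and of the contact moment map, and the latter involves only first derivatives of the Sasaki potential. Schauder estimates then bound all derivatives of the potential. A sequence of solutions thus has a subsequence converging smoothly to an invariant Sasaki potential. By \S\ref{sasaki} the limit comes from a symplectic potential, which solves the limiting equation. Hence \eqref{path} is solvable at $t=1$.
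\end{proof}

\subsection{Fano manifolds with cKEM but no extremal metrics}

\begin{example}\label{noextremal}
Hwang, Sato and Yotsutani \cite{HSY24} found a toric Fano manifold $X$ of dimension $10$ which is relatively K-unstable. That is, if $\ell$ is its extremal affine function, then
$$\int_{\partial P}\phi\,d\sigma-\int_P\phi\,\ell\,dx<0$$
for some convex $\phi$. The extremal affine function of $X\times\bbc\bbp^k$ is $\ell+k$, and the pull-back of $\phi$ destabilizes the product. So $2\pi c_1(X\times\bbc\bbp^k)$ contains no extremal K\"ahler metric \cite{Don02}. By Theorem \ref{main}, for every $k\geq500$ it does contain a K\"ahler metric conformal to a cKEM metric.
\end{example}

\appendix

\section{Fano manifolds with a K\"ahler--Ricci soliton}
Without the toric assumption, the method of \cite{ALL24,ALP26} gives a non-effective version of Theorem \ref{main}.

\begin{theorem}\label{soliton}
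Let $X$ be a Fano manifold with a K\"ahler--Ricci soliton. There is $k_0$, depending only on $X$, with the following property. For every compact K\"ahler manifold $(Y,g_Y)$ of dimension $k\geq k_0$ and constant scalar curvature $2k$, there are a K\"ahler metric $g$ in $2\pi c_1(X)$ and a positive Killing potential $f$ such that $f^{-2}(g+g_Y)$ is cKEM, with positive scalar curvature. If $X$ is not K\"ahler--Einstein, then $f$ is not constant.
\end{theorem}

\begin{proof}
Let $\omega_0\in2\pi c_1(X)$ be the soliton. Let $T$ be a maximal torus of its isometry group containing the flow of the soliton Killing field, and let $\gt$ be its Lie algebra. For a $T$-invariant K\"ahler form $\omega=\omega_0+i\partial\bar\partial\varphi$ write $\square=-\frac12\Delta_g$ and $(F,F')=\frac12g(dF,dF')$. Let $h$ be a Ricci potential, so that $Ric(\omega)-\omega=i\partial\bar\partial h$. Each $a\in\gt$ has a unique Killing potential $\ell_a$ with
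\begin{equation}\label{eigen}
\square\ell_a+(h,\ell_a)+\ell_a=0.
\end{equation}
For $\omega_0$ we may take $h=-\ell_{a_0}$, for some $a_0\in\gt$.

Put $\varepsilon=1/q$, $f=1+\varepsilon\ell_a$ and $U=h+\varepsilon^{-1}\log f$. From \eqref{weighted}, \eqref{eigen} and $Scal(g)=2(n+\square h)$ we find
$$\frac{Scal_{f,2m}(g)}{2f^2}=\square U-\frac{(U,\ell_a)}f+n-q\Bigl(1-\frac1f\Bigr).$$
So with $c=m+\gamma$, Equation \eqref{ckem} becomes
\begin{equation}\label{ift}
\square U-\frac{(U,\ell_a)}f=\frac{\gamma}{f^2}+\varepsilon\Bigl(\frac{(1+\varepsilon)\ell_a^2}{2f^2}-\frac{\ell_a}f\Bigr).
\end{equation}
Both sides depend smoothly on $(\varphi,a,\gamma,\varepsilon)\in C^{4,\alpha}(X)^T\times\gt\times\bbr\times\bbr$ near the point $(0,a_0,0,0)$, with values in $C^\alpha(X)^T$. At that point $U=0$, so \eqref{ift} holds.

Let $\square_0=\square-(\ell_{a_0},\cdot\,)$, computed with $\omega_0$. This operator is self-adjoint for the measure $e^{-\ell_{a_0}}\omega_0^n$. The derivative of \eqref{ift} in $(\varphi,a,\gamma)$ at the point is
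$$(\dot\varphi,\dot a,\dot\gamma)\longmapsto\square_0\bigl(-(\square_0+1)\dot\varphi+\ell_{\dot a}\bigr)-\dot\gamma.$$
Since $T$ is maximal, the kernel of $\square_0+1$ on real $T$-invariant functions is $\{\ell_{\dot a}~|~\dot a\in\gt\}$; see \cite{TiZh00}. Hence $-(\square_0+1)\dot\varphi+\ell_{\dot a}$ ranges over all of $C^{2,\alpha}(X)^T$. The image of $\square_0$ is a complement of the constants. So the derivative is surjective, and its kernel is finite dimensional.

By the implicit function theorem, \eqref{ift} has a solution close to $(0,a_0,0)$ for every small $\varepsilon$. This solution is smooth by elliptic regularity, and it has $f>0$ and $c>0$. If $X$ is not K\"ahler--Einstein, then $a_0\neq0$, so $f$ is not constant.
\end{proof}

\subsection{Limitation of Theorems \ref{main} and \ref{soliton}}\label{limits}
We have not tried to optimize the constant $50$, but the argument does not reach $k=0$. The proof of properness uses $n<m$, and Steps 2 and 4 of Proposition \ref{stable} use that $n/q$ is small. Whether every toric Fano manifold itself carries a cKEM metric in its anticanonical class remains open.

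\end{document}
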